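# On $L_p$-approximation of stochastic integrals along arbitrary stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss and Toivola described the $L_p$-error, $2\le p<\infty$, of Riemann approximations of certain stochastic integrals by a square function. They assumed that each knot is known at the preceding one, and asked whether this is needed. We show that it is, and that no change of weight repairs the formula. We then prove upper and lower square function estimates for all nets of stopping times and all $1<p<\infty$. These contain the earlier result and have optimal ranges of exponents. For double Itô integrals, a Muckenhoupt condition characterizes the nets for which the original formula holds in $L_2$ and $L_p$. For functions of the terminal value, the formula also holds along exit times from balls.

## 1. Introduction

This paper studies Riemann approximations of stochastic integrals along arbitrary stopping times. For deterministic nets, the error is governed by the curvature of the solution of a backward heat equation; see [6] for $L_2$, [7, 8] for weighted BMO and [9] for $L_p$. Nets of hitting times have mainly been studied asymptotically [4, 5, 10]. Our estimates hold for each fixed net.

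We use the setting of Geiss and Toivola [9]. Let $W$ be a $d$-dimensional Brownian motion on $[0,1]$ with its augmented filtration, and write $\mathbb E_t=\mathbb E(\cdot|\mathcal F_t)$. Let $Y=W$ or $Y_t=(e^{W^k_t-t/2})_{k=1}^d$, so that $dY=\sigma(Y)\,dW$ with $\sigma$ diagonal. For $1<p<\infty$ and $g(Y_1)\in L_p$ put
$$G(t,y):=\mathbb E(g(Y_1)|Y_t=y),\qquad \Gamma_t:=\big(\sigma_{kk}\sigma_{ll}\,\partial_k\partial_lG\big)_{k,l}(t,Y_t),\qquad H_t:=|\Gamma_t|.$$
For a measurable process $w\ge0$ let
$$S(g,w):=\Big(\int_0^1w_tH_t^2\,dt\Big)^{1/2}.$$

**Definition 1.1.** (i) A *net* is a sequence $\tau$ of stopping times $0=\tau_0\le\tau_1\le\dots\le1$ that a.s. reaches $1$ after finitely many steps. Its *remaining time* is $R_t:=\tau_i-t$ on $[\tau_{i-1},\tau_i)$.

(ii) Given $\mathcal F_{\tau_i}$-measurable row vectors $v_i$, let
$$N_t:=(\nabla G(t,Y_t)-v_{i-1})\sigma(Y_t)\ \text{ on }[\tau_{i-1},\tau_i),\qquad C_t:=\int_0^tN_u\,dW_u .$$
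We write $\mathcal E_p(g,\tau)$ for $\|\sup_t|C_t|\|_p$ when $v_i=\nabla G(\tau_i,Y_{\tau_i})$, and $\mathcal E_p^{\rm opt}(g,\tau)$ for the infimum of this norm over all $v$.

For nets with a bounded number of knots, one may equivalently use $\|C_1\|_p$ (see Section 2). The basic result [9, Theorems 1.4 and 5.1] then states that
$$\mathcal E^{\rm opt}_p(g,\tau)\sim\mathcal E_p(g,\tau)\sim\|S(g,R)\|_p\tag{1.1}$$
with constants depending only on $p$, provided that $2\le p<\infty$ and each $\tau_i$ is $\mathcal F_{\tau_{i-1}}$-measurable. The first open question in [9, Section 6] is whether the measurability assumption can be dropped. Our results are as follows.

**(1)** We replace $R$ by two adapted processes. For $r,s>0$ and $0<\varepsilon\le1$ define, on $\{\tau_{i-1}\le t<\tau_i\}$,
$$\overline R{}^\varepsilon_r(t):=\big(\mathbb E_t(R_t+\varepsilon)^r\big)^{1/r},\qquad 
\underline R^\varepsilon_s(t):=\Big(\operatorname*{ess\,inf}_a\ \mathbb E_t\int_t^{\tau_i+\varepsilon}a_u^{1+s}\,du\Big)^{-1/s}.$$
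Here $a\ge0$ is progressively measurable with $\int_t^{\tau_i+\varepsilon}a_u\,du=1$, and $\mathcal F_u:=\mathcal F_1$ for $u>1$. The decreasing limits as $\varepsilon\downarrow0$ are the *upper horizon* $\overline R_r$ and the *lower horizon* $\underline R_s$. The lower horizon is small when the next knot may arrive with little warning. With $1/p+1/p'=1$ let
$$r_p:=\max\{1,p/2\},\qquad s_p:=\max\{1,p'/2\}.$$

**Theorem 1.2.** *Let $1<p<\infty$.*

(i) *If $r>r_p$ and $s>s_p$, then there is $c=c(p,r,s)$ such that, for all $g(Y_1)\in L_p$ and all nets,*
$$c^{-1}\|S(g,\underline R_s)\|_p\le\mathcal E_p^{\rm opt}(g,\tau)\le\mathcal E_p(g,\tau)\le c\,\|S(g,\overline R_r)\|_p.\tag{1.2}$$
*The quantity $\|S(g,R)\|_p$ lies between the same bounds.*

(ii) *The first inequality in (1.2) fails for $s\le s_p$, and the last one fails for $r\le r_p$, already for $d=1$ and $Y=W$.*

For the nets of [9] both horizons equal $R$. Thus Theorem 1.2 contains (1.1) and extends it to $1<p<\infty$. This is the full range (Remark 3.3).

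**(2)** The question from [9] has a negative answer, and two different weights in (1.2) are unavoidable.

**Theorem 1.3.** *Let $d=1$, $Y=W$ and $1<p<\infty$.*

(i) *Neither of $\mathcal E_p(g,\tau)$ and $\|S(g,R)\|_p$ is bounded by a constant times the other, uniformly in $g$ and $\tau$.*

(ii) *There is no constant $c$ such that every net admits a measurable process $w\ge0$, adapted or not, with $\mathcal E_p(g,\tau)\sim_c\|S(g,w)\|_p$ for all $g$.*

**(3)** Theorem 4.1 shows that (1.1) holds under the condition
$$\overline R_{r_p}\le K\,\underline R_{s_p}\qquad dt\otimes d\mathbb P\text{-a.e.}\tag{$A_p$}$$
For double Itô integrals, this condition is necessary and sufficient for (1.1) to hold in both $L_2$ and $L_p$.

**(4)** Theorem 5.1 proves (1.1) for exit times from balls. Theorem 5.2 extends the characterization of the rate $n^{-1/2}$ in [9, Theorems 1.2 and 5.5] to all nets and all $1<p<\infty$.

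The control problem defining $\underline R_s$, and its solution by a backward SDE, come from optimal liquidation [1, 13]. The barriers that we use to estimate it are of Keller–Osserman type, as in [16]. Condition $(A_p)$ is modelled on martingale weights [2, 12], and the strict inequalities $r>r_p$, $s>s_p$ resemble the power bumps of [15].

## 2. Preliminaries

**Notation.** We write $A\sim_cB$ if $A/c\le B\le cA$, and $Z^*=\sup_t|Z_t|$. Matrices carry the Hilbert–Schmidt norm. Positive constants $c$ may change from line to line.

**Martingale inequalities.** Besides the Doob and Burkholder–Davis–Gundy (BDG) inequalities, we use two domination results [14]. Let $Z\ge0$ be adapted and right-continuous, and let $V\ge0$ be adapted, continuous and increasing. Then $\|Z^*\|_q\le c_q\|V_1\|_q$ in each of the following cases, where $\rho$ runs over all stopping times:

- $0<q<1$ and $\mathbb EZ_\rho\le\mathbb EV_\rho$ (Lenglart);
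- $1\le q<\infty$, $Z$ is continuous and increasing, $Z_0=0$, and $\mathbb E_\rho(Z_1-Z_\rho)\le\mathbb E_\rho V_1$ (Garsia–Neveu).

For $1<p<\infty$ we also use Stein's inequality and the vector-valued Doob inequality (see [11]):
$$\Big\|\Big(\int_0^1|\mathbb E_t\phi_t|^2dt\Big)^{1/2}\Big\|_p\le c_p\Big\|\Big(\int_0^1|\phi_t|^2dt\Big)^{1/2}\Big\|_p,\tag{2.1}$$
$$\Big\|\Big(\sum_j\sup_t|\mathbb E_t\phi_j|^2\Big)^{1/2}\Big\|_p\le c_p\Big\|\Big(\sum_j|\phi_j|^2\Big)^{1/2}\Big\|_p.\tag{2.2}$$

**The error process.** The processes $(\nabla G\,\sigma)(t,Y_t)$ and $\Gamma_t$ are continuous martingales on $[0,1)$. Between knots, Itô's formula gives $dN^\top=\Lambda\,dW$, where $\Lambda=\Gamma$ for $Y=W$ and $\Lambda=\Gamma+\operatorname{diag}(N)$ otherwise; compare [9, proof of Theorem 5.1]. Hence
$$\big||\Lambda|-H\big|\le|N|.\tag{2.3}$$
If $\tau_n=1$ and $C_1\in L_p$, backward induction on $i$, localized on $\{|v_{i-1}|+|C_{\tau_{i-1}}|\le m\}$, shows that $C$ is a martingale. Therefore $\|C_1\|_p\sim_{p'}\|C^*\|_p$ for such nets.

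**Weights and horizons.** A process is *piecewise Itô* if on each $[\tau_{i-1},\tau_i)$ it is the restriction of an Itô process. The subscript $\tau_i-$ denotes the end value of that piece. A *weight* is such a process $w$ with values in a compact subset of $(0,\infty)$. Writing $d\log w=\lambda\,dt+\eta\,dW$ between knots, we consider the conditions
$$(U_m):\ \ \lambda\le-\frac m2|\eta|^2-\frac1w,\qquad\qquad(L_s):\ \ \lambda\ge\frac s2|\eta|^2-\frac1w.$$

**Lemma 2.1.** (i) *We have $\varepsilon\le\underline R_s^\varepsilon\le\overline R{}_r^\varepsilon\le1+\varepsilon$. The upper horizon increases with $r$, and the lower one decreases with $s$. If $h\le R_t$ is $\mathcal F_t$-measurable, then $h\le\underline R_s(t)$.*

(ii) *For $r\ge1$, the process $w=\overline R{}^\varepsilon_r$ is a weight with*
$$\lambda=-\frac r2|\eta|^2-w^{-r}\,\mathbb E_t(R_t+\varepsilon)^{r-1}.$$

(iii) *The process $w=\underline R^\varepsilon_s$ is a weight with equality in $(L_s)$ and $w_{\tau_i-}=\varepsilon$.*

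(iv) *Let $V$ be a positive Itô process on a stochastic interval $[t,\rho)\subseteq[\tau_{i-1},\tau_i)$. Assume that its drift is at most $sV^{1+1/s}$ and that $V\to\infty$ at $\rho$. Then $\underline R_s\ge V^{-1/s}$ on $[t,\rho)$.*

The drift condition in (iv) is preserved under sums.

*Proof.* (i) Jensen's inequality gives $\int a^{1+s}du\ge(R_t+\varepsilon)^{-s}$, and shows that $(\mathbb E_t\int a^s\,a\,du)^{1/s}$ increases with $s$. For the lower bounds use uniform densities. The rest is monotonicity of conditional power means.

(ii) Between knots, $w^r$ has drift $-r\,\mathbb E_t(R_t+\varepsilon)^{r-1}$. Apply Itô's formula to the logarithm.

(iii) On $[0,\tau_i]$ solve
$$dU=sU^{1+1/s}dt+z\,dW,\qquad U_{\tau_i}=\varepsilon^{-s}.$$
Existence and comparison for Lipschitz backward SDEs [3], applied to a truncated generator, give a solution with $(1+\varepsilon)^{-s}\le U\le\varepsilon^{-s}$. For a density $a$ put $x_u=1-\int_t^ua$. The drift of $x^{1+s}U+\int_t^\cdot a^{1+s}$ is
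$$s\,x^{1+s}U^{1+1/s}-(1+s)x^sUa+a^{1+s}\ge0$$
by Young's inequality, with equality for $a=xU^{1/s}$. The least cost on $[\tau_i,\tau_i+\varepsilon]$ is $\varepsilon^{-s}x_{\tau_i}^{1+s}$. Hence $w=U^{-1/s}$, and Itô's formula gives the claim.

(iv) By Tanaka's formula, $(U-V)^+$ is a bounded local submartingale on $[t,\rho)$. It tends to zero at $\rho$, so it vanishes. Let $\varepsilon\downarrow0$. ∎

## 3. The basic estimates in $L_p$

Both halves of Theorem 1.2(i) come from Itô's formula for $w|N|^2$.

**Lemma 3.1.** *Let $q>0$, $m>\max\{1,q\}$, and let the weight $w$ satisfy $(U_m)$. Let $H$ be any progressively measurable process. Let $X\ge0$ be piecewise Itô on each $[0,T]$, $T<1$, and zero at the knots, with*
$$dX=\beta\,dt+\zeta\,dW,\qquad0\le\beta\le2(H^2+X),\qquad|\zeta|^2\le4X\beta.$$
*Then, for all stopping times $\rho\le1$,*
$$\Big\|\sup_{t<\rho}w_tX_t+\int_0^\rho X\,dt\Big\|_q\le c(q,m)\Big\|\int_0^\rho wH^2dt\Big\|_q.$$

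*Proof.* Fix $k$ with $\max\{1,q\}<k<m$. For $\mu>0$ to be chosen, put
$$y=e^{-\mu t}wX,\qquad b=e^{-\mu t}w\beta,\qquad z=y|\eta|^2.$$
By $(U_m)$, the drift of $y$ is at most
$$-\mu y-e^{-\mu t}X-\tfrac{m-1}2z+b+2\sqrt{zb}.$$
Its diffusion coefficient $\nu$ satisfies $|\nu|^2\le y(\sqrt z+2\sqrt b)^2$. Since $k<m$, there is $c_0=c_0(k,m)$ with
$$-\tfrac{m-1}2z+b+2\sqrt{zb}+\tfrac{k-1}2(\sqrt z+2\sqrt b)^2\le c_0b\le2c_0(wH^2+y).$$
Take $\mu=2c_0$ and, for $\delta>0$, set
$$\Psi_t=\delta+y_t+\int_0^te^{-\mu u}X_u\,du.$$
As $\Psi\ge y$, the drift of $\Psi^k$ is at most $k\mu\Psi^{k-1}wH^2$. Its jumps are nonpositive.

By localization assume that $\rho\le T<1$ and that $\Psi$, stopped at $\rho$, is bounded. With $Q=\int_0^\rho wH^2dt$, Lenglart's inequality for the exponent $q/k$ and Hölder's inequality give
$$\mathbb E(\Psi^*)^q\le c\delta^q+c\,\mathbb E\big[(\Psi^*)^{k-1}Q\big]^{q/k}\le c\delta^q+c\big(\mathbb E(\Psi^*)^q\big)^{1-1/k}(\mathbb EQ^q)^{1/k}.$$
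Thus $\|\Psi^*\|_q\le c(\delta+\|Q\|_q)$. Let $\delta\downarrow0$ and remove the localization. ∎

**Lemma 3.2.** *Let $1<p<\infty$, $s>s_p$, and let the weight $w$ satisfy $(L_s)$ and $w_{\tau_i-}\le\varepsilon$. Assume that the first $n$ pieces of $N$ are continuous martingales with all moments, $dN^\top=\Lambda\,dW$. Then*
$$\Big\|\int_0^{\tau_n}w|\Lambda|^2dt\Big\|_{p/2}\le c(p,s)\|J\|_{p/2},\qquad J:=\int_0^{\tau_n}|N|^2dt+\varepsilon\sum_{i=1}^n|N_{\tau_i-}|^2.$$

*Proof.* (a) We first bound $y:=w|N|^2\chi_{[0,\tau_n)}$. On $\{\tau_{i-1}\le t<\tau_i\}$, use the $i$th pieces to define, for $u\in[t,\tau_i]$,
$$x_u=\exp\Big(-\int_t^u\frac{dv}{w_v}\Big),\qquad a_u=\frac{x_u}{w_u},\qquad\pi(du)=a_u\,du+x_{\tau_i}\delta_{\tau_i}(du).\tag{3.1}$$
Then $\pi$ is a probability measure, and $\int Z\,d\pi=Z_t+\int_t^{\tau_i}x\,dZ$ for continuous semimartingales $Z$. By $(L_s)$, $a^s$ is a bounded supermartingale. Hence
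$$N_t=\mathbb E_t\int N\,d\pi,\qquad\mathbb E_t\Big(\int a\,d\pi\Big)^s\le\mathbb E_t\int a^sd\pi\le w_t^{-s}.\tag{3.2}$$
Moreover $\int|N|^2a^{-1}d\pi\le J$, so that $|N_t|\le\mathbb E_t(J\int a\,d\pi)^{1/2}$. Let $q_0=s/(2s-1)$. Hölder's inequality with exponents $2s$ and $2q_0$ gives
$$y_t\le(\mathbb E_tJ^{q_0})^{1/q_0}.$$
The condition $s>p'/2$ is equivalent to $q_0<p/2$. Doob's inequality therefore yields $\|y^*\|_{p/2}\le c\|J\|_{p/2}$.

(b) Put $b=w|\Lambda|^2$, $z=y|\eta|^2$ and $D_t=\int_0^{t\wedge\tau_n}(b+z)\,du$. Since $s>1$, there is $\kappa=\kappa(s)>0$ such that the drift of $y$ is at least
$$b+\tfrac{s+1}2z-2\sqrt{zb}-|N|^2\ge\kappa(b+z)-|N|^2.$$
Its diffusion coefficient satisfies $|\nu|^2\le5y(b+z)$. Summing over the intervals gives
$$\kappa D_t\le y^*+J+\Big|\int_0^t\nu\,dW\Big|.$$
If $\rho$ is a stopping time with $D_\rho$ bounded, then BDG and (a) imply
$$\|D_\rho\|_{p/2}\le c\|J\|_{p/2}+c\|J\|_{p/2}^{1/2}\|D_\rho\|_{p/2}^{1/2}.$$
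Absorb the last term and let $\rho\uparrow1$. ∎

*Proof of Theorem 1.2(i).* (a) *Upper bounds.* Choose $\alpha\in(0,1)$ such that $m:=(\alpha+(1-\alpha)/r)^{-1}>r_p$, and let
$$w=\alpha^{-1}(\overline R{}_1^\varepsilon)^\alpha(\overline R{}_r^\varepsilon)^{1-\alpha}\le\alpha^{-1}(\overline R_r+\varepsilon).$$
If $\eta_1,\eta_r$ belong to the two horizons, the Cauchy–Schwarz inequality gives
$$m|\alpha\eta_1+(1-\alpha)\eta_r|^2\le\alpha|\eta_1|^2+(1-\alpha)r|\eta_r|^2.$$
Also $\alpha/\overline R{}_1^\varepsilon\ge1/w$. By Lemma 2.1(ii), $w$ satisfies $(U_m)$.

Apply Lemma 3.1 with $q=p/2$ to $X=|N|^2$, where $v_i=\nabla G(\tau_i,Y_{\tau_i})$. Its assumptions follow from (2.3). Take $\rho$ with $\int_0^\rho H^2dt$ bounded, let $\varepsilon\downarrow0$, and then let $\rho\uparrow1$. By BDG this bounds $\mathcal E_p$. The choice $X_t=\int_{\tau_{i-1}}^tH^2du$ bounds $S(g,R)$, because then $\int_0^1X\,dt=S(g,R)^2$.

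(b) *Lower bounds.* By BDG we have to show, for every $v$, that
$$\|S(g,\underline R_s)\|_p\le c\Big\|\Big(\int_0^1|N|^2dt\Big)^{1/2}\Big\|_p.\tag{3.3}$$
Assume that the right side is finite. Replacing $v_i$ by $v_i\chi_{\{|v_i|\le m\}}$ and using dominated convergence, we may take $v$ bounded. We may also take $g$ smooth with compact support in the state space of $Y$. Indeed, the right side is continuous in $g(Y_1)\in L_p$, and the left side is lower semicontinuous by pointwise convergence of $H$ and Fatou's lemma.

Now apply Lemma 3.2 with $w=\underline R_s^\varepsilon\ge\underline R_s$. Let $\varepsilon\downarrow0$ and then $n\to\infty$. Using (2.3) and $\underline R_s\le1$, we obtain (3.3).

Finally, $\underline R_s(t)\le(\mathbb E_t\sqrt{R_t})^2$ and (2.1) give $\|S(g,\underline R_s)\|_p\le c\|S(g,R)\|_p$. ∎

**Remark 3.3.** For $0<p\le1$, (1.1) fails even for the net $\{0,1\}$. Let $d=1$, $Y=W$ and $L^\pm_t=e^{\pm\lambda W_t-\lambda^2t/2}$. Choose $g$ with $\nabla G(t,W_t)=L_t^+-L_t^-$. Then
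$$\mathcal E_p\le c\lambda^{-1}\|\langle L^+\rangle_1^{1/2}\|_p,\qquad S(g,R)^2\ge\tfrac12\langle L^+\rangle_{1/2}.$$
Independence of increments and $\mathbb E(L^+_{1/2})^p\le1$ give $\mathbb E\langle L^+\rangle_1^{p/2}\le2\,\mathbb E\langle L^+\rangle_{1/2}^{p/2}$. Let $\lambda\to\infty$.

## 4. A Muckenhoupt condition for time-nets

By a *double integral* we mean $\int_0^1M\,dW$, where $M^\top=\int_0^\cdot\Gamma\,dW$ is any martingale with all moments. Its errors and square functions are defined as before, with $Y=W$ and $M_t$ in place of $\nabla G(t,Y_t)$. The proofs of Section 3 apply to double integrals, and no smoothing is needed.

**Theorem 4.1.** *For $1<p<\infty$ and a net $\tau$, the following are equivalent:*

(i) *$(A_p)$ holds for some $K$.*

(ii) *(1.1) holds for the exponents $2$ and $p$, uniformly over all double integrals.*

*Under (i), relation (1.1) also holds for all $g(Y_1)\in L_p$, with constants depending only on $(p,K)$.*

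For example, $(A_p)$ holds whenever $h\le R\le Kh$ for an adapted process $h$.

*Proof.* (a) *Sufficiency.* We modify the horizons so as to improve the critical exponents. Let $r=r_p$, $s=s_p$, $w_1=\underline R_s^\varepsilon$ and $w_2=\overline R{}_r^\varepsilon$, with coefficients $\lambda_j,\eta_j$. Then $w_1\le w_2\le K_1w_1$, where $K_1=K+1$. Put
$$\ell=4\max\{r,s\},\qquad\delta=\tfrac12K_1^{-r},\qquad\kappa=\delta(w_1/w_2)^\ell\ge\kappa_0:=\delta K_1^{-\ell}.$$
Define $\tilde w_1=w_1e^{\kappa/\ell}$ and $\tilde w_2=w_2e^{-\kappa/\ell}$. With $\xi=\eta_2-\eta_1$, Itô's formula gives
$$\tilde\eta_1=\eta_1-\kappa\xi,\qquad\tilde\lambda_1=(1+\kappa)\lambda_1-\kappa\lambda_2+\tfrac\ell2\kappa|\xi|^2,$$
$$\tilde\eta_2=\eta_2+\kappa\xi,\qquad\tilde\lambda_2=(1+\kappa)\lambda_2-\kappa\lambda_1-\tfrac\ell2\kappa|\xi|^2.$$
We have $|\tilde\eta_j|^2\le(1+\kappa/2)(|\eta_j|^2+2\kappa|\xi|^2)$. Lemma 2.1(i) also gives $w_2^{-r}\mathbb E_t(R_t+\varepsilon)^{r-1}\ge2\delta/w_1$. With $b=(1+\kappa_0)/(1+\kappa_0/2)>1$, parts (ii) and (iii) of that lemma now yield
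$$\tilde\lambda_1\ge\frac{bs}2|\tilde\eta_1|^2-\frac2{w_1},\qquad\tilde\lambda_2\le-\frac{br}2|\tilde\eta_2|^2-\frac\delta{w_1}.$$
So $\tilde w_1/(2e)$ satisfies $(L_{bs})$ with end values at most $\varepsilon$, and $e\tilde w_2/\delta$ satisfies $(U_{br})$. Both weights are comparable to $w_1$, uniformly in $\varepsilon$.

With these weights, the proof of Theorem 1.2(i) works for $r=r_p$ and $s=s_p$. The two bounds are comparable by $(A_p)$, which gives (1.1). Since $(A_p)$ implies $(A_2)$, we obtain (ii).

(b) *A testing inequality.* Assume (ii). Fix $i$ and $t<1$, and work on $\Omega_i=\{\tau_{i-1}\le t<\tau_i\}$. We claim that every bounded real martingale $L$ on $[t,1]$ with $L_t=1$ satisfies, for $q\in\{2,p\}$,
$$\mathbb E_tR_t^{q/2}+\mathbb E_t\Big(\int_t^{\tau_i}R\,d\langle L\rangle\Big)^{q/2}\le c\,\mathbb E_t\Big(\int_t^{\tau_i}L^2du\Big)^{q/2}.\tag{4.1}$$
Let $A\in\mathcal F_t$, $A\subseteq\Omega_i$, and $B_u=h^{-1/2}(W^1_{u\wedge(t+h)}-W^1_t)$. Apply (ii) to the martingale whose only nonzero coordinate vanishes before $t$, equals
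$$\chi_AB_u\,(1+L_u-L_{u\wedge(t+h)})$$
afterwards, and is stopped at $\tau_i$. Only the $i$th interval contributes. For $\phi\in L_2$ we have, as $h\downarrow0$,
$$\mathbb E(|B_{t+h}|^q\phi)=\mathbb E(|B_{t+h}|^q\,\mathbb E_{t+h}\phi)\to\mathbb E|W^1_1|^q\ \mathbb E\phi.$$
Also $h^{-1}\int_t^{t+h}(\tau_i-u)^+du\to R_t$. Passing to the limit proves (4.1).

(c) *Necessity for $p\ge2$.* For $w=\underline R^\varepsilon_s$ and $a$ from (3.1), the process $L=(w_ta)^s$, stopped at $\tau_i$, is a bounded martingale. For $s=1$, (3.2) gives $\mathbb E_t\int_t^{\tau_i}L^2du\le w_t$. Thus (4.1) with $q=2$ gives, whatever the value of $p$,
$$\overline R_1\le c\,\underline R_1.\tag{4.2}$$
If $p>2$, take instead $L_u=\mathbb E_u\chi_F/\mathbb E_t\chi_F$ with $F=\{R_t\le2\overline R_1(t)\}$. Then $L\le2$, and $L_u=0$ if $t+2\overline R_1(t)\le u<\tau_i$. Hence $\int_t^{\tau_i}L^2du\le8\overline R_1(t)$, and (4.1) gives $\overline R_{p/2}\le c\overline R_1$. Together with (4.2), this is $(A_p)$.

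(d) *Necessity for $p<2$.* Take $s=p'/2$, $w=\underline R_s^\varepsilon$ and $L=(w_ta)^s$. Since $2-1/s=2/p$,
$$Z:=(wL^2/w_t)^{p/2}=x^{p/2}L.$$
This process is bounded, and integration by parts gives $\mathbb E_t\int_t^{\tau_i}Z\,du/w\le2/p$. As $L^2=w_tZ^{2/p}/w$, Hölder's inequality yields
$$\mathbb E_t\Big(\int_t^{\tau_i}L^2du\Big)^{p/2}\le c\,w_t^{p/2}(\mathbb E_tZ^*)^{1-p/2}.\tag{4.3}$$
To estimate $Z^*$ we use
$$wL^2\le\varepsilon L^2+2\overline R_1+2\overline R_1(L-1)^2$$
and bound $\mathbb E_t\sup_{[t,\tau_i)}(\cdot)^{p/2}$ for each term.

- The first contributes at most $c\,w_t^{p/2}\,\mathbb E_tZ_{\tau_i}\le c\,w_t^{p/2}$, by Doob's inequality.
- The second is a nonnegative supermartingale and $p/2<1$. It contributes at most $c\overline R_1(t)^{p/2}\le c\,\mathbb E_tR_t^{p/2}$, by (4.2).
- For the third, apply Lemma 3.1 to $X=\chi_A(L-1)^2\chi_{[t,\tau_i)}$ with $A$ as in (b). Use the weight that (a) constructs from (4.2), and let its parameter $\varepsilon$ tend to zero. This gives the bound $c\,\mathbb E_t(\int_t^{\tau_i}\overline R_1\,d\langle L\rangle)^{p/2}$. By (4.2) and (2.1), $\overline R_1$ can be replaced by $R$ here.

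Combining these bounds with (4.1) and (4.3), we get $\mathbb E_tZ^*\le c+c(\mathbb E_tZ^*)^{1-p/2}$. Hence $\mathbb E_tZ^*\le c$. Then (4.1) and (4.3) give $\overline R_{p/2}\le c\underline R_s$. Finally, $\overline R_1\le c\underline R_1\le c\overline R_{p/2}$, which proves $(A_p)$. ∎

## 5. Exit times and adapted time-nets

**Exit times from balls.** Let $h:[0,1]\to(0,\infty)$ be nonincreasing and $1$-Lipschitz. Define the net $\tau^h$ by
$$\tau_i=\inf\{t>\tau_{i-1}:|W_t-W_{\tau_{i-1}}|^2=h(t)\}\wedge1.$$
Put $\delta_t=\sqrt{h(t)}-|W_t-W_{\tau_{i-1}}|$ on $[\tau_{i-1},\tau_i)$. For constant $h$ and small $\delta_t$, the horizons $\underline R_1$ and $\overline R_1$ have the orders $\delta_t^2$ and $\delta_t$, so Theorem 4.1 does not apply. We use instead that $H$ is a submartingale.

**Theorem 5.1.** *For $1<p<\infty$, $g(Y_1)\in L_p$ and $k(t)=h(t)\wedge(1-t)$,*
$$\mathcal E^{\rm opt}_p(g,\tau^h)\sim\mathcal E_p(g,\tau^h)\sim\|S(g,R)\|_p\sim\|S(g,k)\|_p,$$
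*with constants depending only on $(p,d)$.*

*Proof.* (a) Fix $r>r_p$ and $s>s_p$. Until the next knot, $W$ stays within $2\sqrt{h(t)}$ of $W_t$. Hence $\overline R_r\le ck$.

Let $a^2=(\delta_t^2/4)\wedge(1-t)$. No knot occurs before $(u,W_u)$ leaves $[t,t+a^2)\times B(W_t,a)$. For large $c=c(s,d)$, both terms of
$$V_u=(t+a^2-u)^{-s}+c\,a^{2s}(a^2-|W_u-W_t|^2)^{-2s}$$
satisfy the drift condition of Lemma 2.1(iv). Thus $\underline R_s(t)\ge c(\delta_t^2\wedge(1-t))$.

For $0<\kappa<1$ it follows that $\underline R_s\ge c\kappa k$ outside $B=\{t:\delta_t^2<\kappa k(t)\}$. We shall prove
$$\|S(g,k\chi_B)\|_p\le c\sqrt\kappa\,\|S(g,k)\|_p.\tag{5.1}$$
The right side is finite by Theorem 1.2 for the net $\{0,1\}$. For small $\kappa$, (5.1) therefore gives $\|S(g,k)\|_p\le c\|S(g,\underline R_s)\|_p$, and Theorem 1.2 finishes the proof.

(b) Let $t_0=0$, $k_j=k(t_j)$, $t_{j+1}=t_j+k_j/2$ and $I_j=[t_j,t_{j+1}]$. Then $t_j\uparrow1$, and both $k$ and $h$ vary by at most a factor $2$ on $I_j$. Let $\mu_j$ be Lebesgue measure on $B\cap I_j$. We claim that, for all stopping times $\rho$,
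$$\mathbb E_\rho\,\mu_j([\rho,1])\le c\kappa k_j.\tag{5.2}$$
We may assume $\rho\in I_j$. The process $|W_t-W_{\tau_{i-1}}|^2$ has drift $d$, stays in $[0,h(t_j)]$, and drops by at least $h(t_j)/2$ at each knot in $I_j$. So the conditional mean number of knots in $(\rho,t_{j+1}]$ is at most $2+d$.

Between knots, $\delta$ is a supermartingale with $d\langle\delta\rangle=dt$. Apply the Itô–Tanaka formula to the concave increasing function
$$\phi(x)=\kappa k_j-\big((\sqrt{\kappa k_j}-x)^+\big)^2.$$
Each visited interval contributes at most $\kappa k_j$ to the increment of $\phi(\delta)$, which proves (5.2).

(c) Put
$$A_t=\int_0^tk\chi_BH^2du,\qquad V^j_t=\sup_{u\le t\wedge t_{j+1}}H_u^2,\qquad V=\sum_jk_j^2V^j.$$
For stopping times $\rho\le\rho'$,
$$A_{\rho'}-A_\rho\le\sum_jk_j\Big(V^j_\rho\,\mu_j([\rho,1])+\int_\rho^{\rho'}\mu_j([u,1])\,dV_u^j\Big).$$
Optional projection and (5.2) give $\mathbb E_\rho(A_{\rho'}-A_\rho)\le c\kappa\,\mathbb E_\rho V_{\rho'}$.

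Let $\bar H_j$ be the mean of $H$ over $I_{j+1}$. Then $H_u\le\mathbb E_u\bar H_j$ for $u\le t_{j+1}$, and $k_j^2\bar H_j^2\le c\int_{I_{j+1}}kH^2du$. By (2.2), $\|V_1\|_{p/2}\le c\|S(g,k)\|_p^2$. The two domination results of Section 2 now give (5.1). ∎

**The rate $n^{-1/2}$.** For $0<\theta\le1$, the Riemann–Liouville functional and the mesh of [9] are
$$D_1^{Y,\theta}g(Y_1)=S\big(g,(1-t)^{1-\theta}\big),\qquad|\tau|_\theta=\sup_{t<1}\frac{R_t}{(1-t)^{1-\theta}}.$$
Let $\tau_n^\theta=(1-(1-i/n)^{1/\theta})_{i=0}^n$ and $h_n(t)=n^{-1}(1-t+n^{-1/\theta})^{1-\theta}$. The net $\tau^{h_n}$ has on average at most $(d+1)n/\theta$ interior knots. Indeed, $|W_t-W_{\tau_{i-1}}|^2/h_n(t)$ has drift at most $(d+1)/h_n$ and drops by $1$ at each such knot.

**Theorem 5.2.** *For $1<p<\infty$, $0<\theta\le1$ and $g(Y_1)\in L_p$, the following are equivalent:*

(i) *$D_1^{Y,\theta}g(Y_1)\in L_p$.*

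(ii) *There is $c$ with $\mathcal E_p(g,\tau)\le c\,\||\tau|_\theta\|_\infty^{1/2}$ for all nets.*

(iii) *$\sup_n\sqrt n\,\mathcal E_p(g,\tau_n^\theta)<\infty$.*

(iv) *$\sup_n\sqrt n\,\mathcal E_p(g,\tau^{h_n})<\infty$.*

*Proof.* Since $\overline R_r(t)\le\||\tau|_\theta\|_\infty(1-t)^{1-\theta}$, Theorem 1.2 gives (i)⇒(ii). The bound $|\tau_n^\theta|_\theta\le1/(\theta n)$ gives (ii)⇒(iii).

Under (iii), Theorem 1.2 shows that $\sup_nn\|\int_0^1R^{(n)}H^2dt\|_{p/2}<\infty$, where $R^{(n)}$ belongs to $\tau_n^\theta$. By [9, Lemma 5.6], such a bound for a continuous process $H^2\ge0$ implies $\int_0^1(1-t)^{1-\theta}H^2dt\in L_{p/2}$, for any $p>0$. This is (i).

Finally, $n(h_n(t)\wedge(1-t))$ is at most $2(1-t)^{1-\theta}$ and converges to $(1-t)^{1-\theta}$ for $t<1$. Theorem 5.1 and Fatou's lemma give (i)⇔(iv). ∎

## 6. Counterexamples

Let $d=1$ and $Y=W$. We may use complex $g$, since splitting into real and imaginary parts changes constants by at most a factor $2$.

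**Reduction to one step.** Let $u(t,y)$ be a finite linear combination of functions $e^{\lambda y-\lambda^2t/2}$ with $\lambda\in\mathbb C$. Let $X=x+W$ and $g'=u(1,x+\cdot)$, so that $\nabla G(t,W_t)=u(t,X_t)$. For a stopping time $\rho\le1/2$ put
$$Q(u)=\int_0^\rho|u(t,X_t)-u(0,x)|^2dt,\qquad P(u,w)=\int_0^\rho w_t|u_y(t,X_t)|^2dt.$$
Let $\tau^m$ have the knots $0$ and $\rho+j(1-\rho)/m$, $0\le j\le m$. Only $\tau_1=\rho$ violates the assumption of [9].

As $m\to\infty$, the error after $\rho$ tends to zero by dominated convergence. The processes $R,\underline R_s,\overline R_r$ are at most $1/m$ after $\rho$, and do not depend on $m$ before $\rho$. Thus any uniform inequality between $\mathcal E_p$ and one of these square functions passes to $\|Q\|_{p/2}$ and $\|P\|_{p/2}$.

**First passage times.** Let $\rho=\inf\{t:X_t=0\}\wedge\frac12$ with $x>0$, and put
$$e_k(t,y)=e^{-(1+\mathrm i)ky-\mathrm ik^2t},\qquad A_t=k^2\int_0^{t\wedge\rho}e^{-kX_v}dv.$$
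The Green function $2(x\wedge y)$ and Kac's moment formula give the first of the following estimates. The reflection principle gives the second, for $q>1/2$ and $t<\rho$:
$$\mathbb EA_1^n\le2^nn!\,(1\wedge kx),\qquad\mathbb E_tR_t^q\le c_qX_t.\tag{6.1}$$

**Example 6.1.** Take $x=1$, $u=e_k$ and $k$ large. Then $Q(u)\le2k^{-2}A_1+e^{-2k}$. With probability at least $c/k$, the path reaches $2/k$ before time $1/8$, stays in $[1/k,3/k]$ for a time $k^{-2}$, and then stays positive until time $1/2$. On this event $P(u,R)\ge c$. Hence
$$\|Q(u)\|_{p/2}\le ck^{-2},\qquad\|P(u,R)\|_{p/2}\ge ck^{-2/p}.\tag{6.2}$$

**Example 6.2.** Let $J$ be large, $\epsilon=2^{-J}$, $x\in[\epsilon/2,\epsilon]$, $k_j=2^j$ and $u=\sum_{j=1}^Je_{k_j}$. Then $\operatorname{Re}u(0,x)\ge Je^{-1}\cos1$, whereas $|u(t,y)|\le1$ for $y\ge1$. With probability at least $c\epsilon$, we have $\rho=1/2$ and $X\ge1$ on $[1/4,1/2]$. Thus
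$$\mathbb EQ(u)^{p/2}\ge cJ^p\epsilon.\tag{6.3}$$

For every real $y$, the successive ratios of the sequence $k_je^{-k_jy}$ are first at least $3/2$ and then at most $2/3$, with at most two exceptions in between. Its sum is therefore comparable to its largest term. Consequently,
$$|u_y|^2\le c\sum_j|\partial_ye_{k_j}|^2=2c\sum_jk_j^2e^{-2k_jy}.\tag{6.4}$$

Now let $q=p/2\ge1$ and $w\in\{R,\overline R_q\}$. For $k=k_j$, Hölder's inequality and $\int(1+A)^{-2}dA\le1$ give
$$\mathbb E\Big(\int we^{-kX}dA\Big)^q\le\mathbb E\int w^qe^{-qkX}(1+A)^{2q-2}dA\le\frac ck\,\mathbb E\big[A_1(1+A_1)^{2q-2}\big]\le c\epsilon.$$
Here we used optional projection, (6.1) and $Xe^{-qkX}\le1/k$. By (6.4) and Minkowski's inequality,
$$\mathbb EP(u,w)^{p/2}\le cJ^{p/2}\epsilon\qquad\text{for }p\ge2,\ w\in\{R,\overline R_{p/2}\}.\tag{6.5}$$

**Example 6.3.** Let $1<p\le2$, $s=p'/2$, $\lambda$ large and $x\in[0,1/\lambda]$. Take
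$$u=e^{\lambda y-\lambda^2t/2},\qquad L_t=u(t,X_t),\qquad b=\lambda^{p'},\qquad\rho=\inf\{t:L_t=b\}\wedge\tfrac12.$$
Then $Q(u)\le e^2+2\lambda^{-2}\langle L\rangle_\rho$, and $\mathbb E\langle L\rangle_\rho^{p/2}\le c\,\mathbb EL_\rho^p\le cb^{p-1}=c\lambda^p$.

Since $\lambda^2=b^{1/s}$ and $s\ge1$, the function $\psi(l)=l(1-l/b)^{-2s}$ satisfies
$$\lambda^2l^2\psi''(l)\le c\,b^{1/s-1}l^2(1-l/b)^{-2s-2}\le c\,\psi(l)^{1+1/s}.$$
Lemma 2.1(iv) with $V=(\frac12-t)^{-s}+c\,\psi(L)$, for large $c$, yields
$$\underline R_s\ge c\,w^0\quad\text{before }\rho,\qquad w^0_t:=L_t^{-1/s}\chi_{\{t\le1/4,\ 1\le L_t\le b/2\}}.$$

Under the measure with density $L_1/L_0$, the process $\log L$ has drift $\lambda^2/2$. So $L$ reaches $b$ before time $1/8$ with probability at least $1/2$. Under $\mathbb P$, it therefore reaches a given $l\in[3,b/4]$ before time $1/8$ with probability at least $1/(2l)$. With a fixed probability it then stays in $[l/2,2l]$ for a time $\lambda^{-2}$.

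As $2-1/s=2/p$, we get $\mathbb P(P(u,w^0)^{p/2}\ge l/2)\ge c/l$. Integrating in $l$, we conclude that
$$\mathbb EQ(u)^{p/2}\le c,\qquad\mathbb EP(u,w^0)^{p/2}\ge c\log\lambda.\tag{6.6}$$

*Proof of Theorems 1.2(ii) and 1.3(i).* By monotonicity it suffices to consider $r=r_p$ and $s=s_p$.

The lower bound with weight $R$ fails for every $p>1$ by (6.2). The upper bounds with weights $R$ and $\overline R_{r_p}$ fail for $p\ge2$ by (6.3) and (6.5). The lower bound with weight $\underline R_{s_p}$ fails for $p\le2$ by (6.6), even for the larger error $\mathcal E_p$.

In the remaining cases the weights are $R$, $\overline R_1$ and $\underline R_1$. Lemma A.1 below reduces these cases to Examples 6.2 and 6.3 with $p=2$. ∎

*Proof of Theorem 1.3(ii).* Suppose that such weights exist for the nets $\tau^m$ of Example 6.2. Let $g$ correspond to $u$, and let $g_\pm$ correspond to $u_\pm=\sum_j\pm e_{k_j}$, with independent random signs. By (6.4) and the Khintchine–Kahane inequality in $L_2(w\,dt)$,
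$$S(g,w)^p\le c\,\mathbb E_\pm S(g_\pm,w)^p.$$
Hence $\mathcal E_p(g,\tau^m)^p\le c\,\mathbb E_\pm\mathcal E_p(g_\pm,\tau^m)^p$, with $c$ independent of $m$ and $J$. Let $m\to\infty$. Since $Q(e_k)\le4\rho$, the Khintchine–Kahane inequality and (6.1) give
$$\mathbb EQ(u)^{p/2}\le c\,\mathbb E\,\mathbb E_\pm Q(u_\pm)^{p/2}\le c\,\mathbb E(4J\rho)^{p/2}\le cJ^{p/2}\epsilon.$$
This contradicts (6.3) for large $J$. ∎

## 7. Further extensions

The necessity of $(A_p)$ in Theorem 4.1 uses path-dependent test integrands. Theorem 5.1 shows that $(A_p)$ is not necessary if only the variables $g(Y_1)$ are tested, and we do not have a characterization for that class. Theorem 1.3(ii) concerns the Riemann error; we leave the corresponding question for $\mathcal E_p^{\rm opt}$ open. We have not treated general diffusions, although Lemmas 3.1 and 3.2 use no Markov property.

## Appendix

Repeating one step many times transfers an $L_2$-counterexample to every $L_p$.

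**Lemma A.1.** *Let $1<p<\infty$. Let $I$ be the interval of starting points in the example concerned, and let $\mathbb E^x$ indicate the starting point.*

(i) *If $\mathcal E_p(g,\tau)\le c\|S(g,w)\|_p$ for all $g$ and $\tau$, where $w=R$ or $w=\overline R_1$, then in Example 6.2*
$$\inf_{x\in I}\mathbb E^xQ(u)\le c'\sup_{x\in I}\mathbb E^xP(u,w).$$

(ii) *If $\|S(g,\underline R_1)\|_p\le c\,\mathcal E_p(g,\tau)$ for all $g$ and $\tau$, then in Example 6.3, taken with exponent $2$,*
$$\inf_{x\in I}\mathbb E^xP(u,w^0)\le c'\sup_{x\in I}\mathbb E^xQ(u).$$

*In both cases $c'$ depends only on $(c,p)$.*

*Proof.* (a) With the entire functions $\alpha=u(\cdot,0)$ and $\beta=u_y(\cdot,0)$, the backward heat equation gives
$$u(t,y)=\sum_{l\ge0}(-2)^l\Big(\alpha^{(l)}(t)\frac{y^{2l}}{(2l)!}+\beta^{(l)}(t)\frac{y^{2l+1}}{(2l+1)!}\Big).$$
Fix $n$, $\gamma>0$ and $a\ge2$, and let $t_j=4aj$. The discs $|z-t_j|\le a+1$, $1\le j\le n$, are disjoint. By Runge's theorem, there are polynomials $\tilde\alpha,\tilde\beta$ within $\gamma$ of $\alpha(z-t_j),\beta(z-t_j)$ on the $j$th disc, for every $j$.

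Inserting them in the series gives a polynomial solution $\tilde u$ of the backward heat equation. Cauchy's estimates bound the $l$th derivatives of the differences by $\gamma\,l!\,a^{-l}$ on $[t_j,t_j+1]$. Hence, for $0\le t\le1$,
$$|\tilde u(t_j+t,y)-u(t,y)|+|\tilde u_y(t_j+t,y)-u_y(t,y)|\le2\gamma(1+|y|)e^{2y^2/a}.\tag{A.1}$$
Choose $a=a(p)$ so large that the supremum of the right side along $X_t$, $t\le1/2$, is bounded in $L_p$ uniformly in $x\in I$.

(b) By Brownian scaling, the assumed inequalities also hold on $[0,t_{n+1}]$. Take $g'=\tilde u(t_{n+1},\cdot)$. Whenever $W_{t_j}\in I$, let the net make one step from $t_j$ according to the stopping rule of the example. Otherwise let this step have length zero. Divide each remaining gap into $m$ equal parts.

Let $m\to\infty$, and then let $\gamma\downarrow0$ using (A.1). The assumed inequality passes to $\|\sum_jQ_j\|_{p/2}$ and $\|\sum_jP_j\|_{p/2}$. Here $Q_j$ and $P_j$ vanish unless $W_{t_j}\in I$. In that case their conditional laws given $\mathcal F_{t_j}$ are those of $Q$ and $P$ with $x=W_{t_j}$.

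(c) Let $\nu=\#\{j\le n:W_{t_j}\in I\}$. We have $\mathbb E\nu\ge c\sqrt n$ and $\mathbb P(W_{t_j}\in I|\mathcal F_{t_i})\le c(j-i)^{-1/2}$ for $i<j$. The latter bound gives $\mathbb E\nu^l\le c_ln^{l/2}$ for integers $l\ge1$. Thus $\|\nu\|_q$ has order $\sqrt n$ for every $q>0$.

For a fixed example, the variables $Q_j,P_j$ are uniformly bounded and $\mathcal F_{t_{j+1}}$-measurable. Burkholder's inequality shows that $\sum_j(Q_j-\mathbb E_{t_j}Q_j)$ and $\sum_j(P_j-\mathbb E_{t_j}P_j)$ are $O(n^{1/4})$ in every $L_q$. Each sum of conditional expectations lies between $\nu$ times the corresponding infimum and $\nu$ times the supremum over $I$. Divide by $\|\nu\|_{p/2}$ and let $n\to\infty$. ∎

## References

[1] Ankirchner, S., Jeanblanc, M. and Kruse, T. (2014). BSDEs with singular terminal condition and a control problem with constraints. *SIAM J. Control Optim.* **52** 893–913.

[2] Bonami, A. and Lépingle, D. (1979). Fonction maximale et variation quadratique des martingales en présence d'un poids. *Séminaire de Probabilités XIII*, 294–306.

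[3] El Karoui, N., Peng, S. and Quenez, M. C. (1997). Backward stochastic differential equations in finance. *Math. Finance* **7** 1–71.

[4] Fukasawa, M. (2011). Discretization error of stochastic integrals. *Ann. Appl. Probab.* **21** 1436–1465.

[5] Fukasawa, M. and Obłój, J. Efficient discretisation of stochastic differential equations. arXiv:1506.05680.

[6] Geiss, S. (2002). Quantitative approximation of certain stochastic integrals. *Stoch. Stoch. Rep.* **73** 241–270.

[7] Geiss, S. (2005). Weighted BMO and discrete time hedging within the Black–Scholes model. *Probab. Theory Related Fields* **132** 13–38.

[8] Geiss, S. and Nguyen, T.-T. On Riemann–Liouville type operators, BMO, gradient estimates in the Lévy–Itô space, and approximation. arXiv:2009.00899.

[9] Geiss, S. and Toivola, A. (2015). On fractional smoothness and $L_p$-approximation on the Gaussian space. *Ann. Probab.* **43** 605–638.

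[10] Gobet, E. and Landon, N. (2014). Almost sure optimal hedging strategy. *Ann. Appl. Probab.* **24** 1652–1690.

[11] Hytönen, T., van Neerven, J., Veraar, M. and Weis, L. (2016). *Analysis in Banach Spaces, Vol. I.* Springer.

[12] Izumisawa, M. and Kazamaki, N. (1977). Weighted norm inequalities for martingales. *Tôhoku Math. J.* **29** 115–124.

[13] Kruse, T. and Popier, A. Minimal supersolutions for BSDEs with singular terminal condition and application to optimal position targeting. arXiv:1504.01150.

[14] Lenglart, E., Lépingle, D. and Pratelli, M. (1980). Présentation unifiée de certaines inégalités de la théorie des martingales. *Séminaire de Probabilités XIV*, 26–48.

[15] Neugebauer, C. J. (1983). Inserting $A_p$-weights. *Proc. Amer. Math. Soc.* **87** 644–648.

[16] Popier, A. Backward stochastic differential equations with random stopping time and singular final condition. arXiv:0707.4387.
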